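# Exact threshold and perpetual recurrence of vortex–antivortex pairs in two-component Bose–Einstein condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations have shown that a vortex–antivortex pair in a binary condensate can annihilate without dissipation and reappear in the other component, several times before the effect fades. We treat this recurrence analytically in the full Gross–Pitaevskii equations. For a small hexagonal cell we obtain the critical distance for annihilation, the threshold for recurrence and the period in closed form. We prove that there are exact solutions with $g_{12}<g$ whose recurrence never fades. For $g_{12}=g$ we construct perpetual recurrence from elliptic functions in a square box of any side larger than $2\pi$ coherence lengths.

## I. Introduction

Pair annihilation is the elementary step in the decay of two-dimensional quantum turbulence. In a one-component Bose–Einstein condensate (BEC), an isolated pair belongs to a branch of steadily moving waves [1], so its removal normally takes damping or other vortices.

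Han and Tsubota [2] found numerically that a second component changes this. At $g_{12}=0.9g$, a pair annihilated by itself. In their smallest box, of side 16 coherence lengths, it then reappeared in the two components in turn until the oscillation died out. They regarded a small box as necessary for this recurrence. They left open how annihilation depends on the initial distance and what sets the period.

Several related effects are known. Pairs annihilate and reappear in a trapped ideal gas, where interactions spoil the periodicity [3]. Rabi coupling transfers vortices between components [4]. At $g_{12}=g$, rotating a dark–bright or vortex–bright state in component space produces beating solitons and precessing vortices [5, 6]. Vortex reconnection has been established rigorously on finite time intervals [7]. Grébert, Paturel and Thomann [8] proved a periodic exchange between Fourier modes of two coupled Schrödinger equations on a circle, for long but finite times. Its persistence for all time was anticipated in [9], and was proved for a one-dimensional quintic equation by KAM theory [10]. We know of no earlier proof of the recurrence of [2], even for one cycle.

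In this paper we prove three results.

1. In a small hexagonal cell, the critical distance and the period are explicit for every $0<g_{12}\le g$. Beyond the critical distance, the pair survives for all time.
2. In the same cell, with $g_{12}<g$, there are exact solutions that recur forever.
3. For $g_{12}=g$, perpetual recurrence occurs in arbitrarily large square boxes. For $g_{12}$ close to $g$, any prescribed number of cycles occurs there.

Section II sets up the model. Sections III A–C prove these results in order, and Sec. IV discusses their scope.

## II. Model

We measure length in units of $\hbar/\sqrt{mgn}$ and time in units of $\hbar/gn$, as in [2], and put $\gamma=g_{12}/g$. The Gross–Pitaevskii (GP) equations are

$$
i\partial_t\psi_j=-\tfrac12\nabla^2\psi_j+F_j(\psi),\qquad F_j=(|\psi_j|^2+\gamma|\psi_{3-j}|^2)\psi_j. \tag{1}
$$

The boundary conditions are periodic, and $\langle|\psi_j|^2\rangle=1$, where brackets denote the cell average. Smooth data give global smooth solutions by the argument of [11]. Both particle numbers, the momentum and the energy are conserved. A *pair* means two simple zeros of one component with windings $+1$ and $-1$.

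In Secs. III A and III B, the periods are two vectors of length $L$ at $120^\circ$. The reciprocal vectors $\mathbf k_1,\mathbf k_2$ have length $k_0=4\pi/(\sqrt3L)$ and meet at $60^\circ$. Write

$$
X=e^{i\mathbf k_1\cdot\mathbf r},\quad Y=e^{i\mathbf k_2\cdot\mathbf r},\quad \psi=\sum z_{mn}X^mY^n,\quad z_{mn}=(a_{mn},b_{mn})^T .
$$

In the frame moving with the velocity $\mathbf v$ given by $\mathbf v\cdot\mathbf k_{1,2}=k_0^2/2$, Eq. (1) becomes

$$
i\partial_t\psi=\varepsilon^{-1}D\psi+F(\psi),\qquad D=m^2+mn+n^2-m-n,\qquad \varepsilon=\frac{3L^2}{8\pi^2}. \tag{2}
$$

The number $D+\frac13$ is the squared distance, in units of $k_0$, from the mode $(m,n)$ to the center of the triangle $(0,0),(1,0),(0,1)$. Thus $D$ is a nonnegative integer and vanishes only on these three modes. Let $\Pi$ be the projection onto them.

We work in the invariant mirror-symmetric class $z_{mn}=z_{nm}$, and write $z_0=z_{00}$ and $z_1=z_{10}=z_{01}$. Norms refer to the cell rescaled to unit size.

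Consider a normalized field $a_0+a_1(X+Y)$ with $a_0\ne0$, the three-wave pattern familiar in optics [12]. The point $(X,Y)$ covers the torus $|X|=|Y|=1$ once per cell. By the triangle inequality,

$$
\text{there is exactly one pair if }2|a_1|^2>\tfrac13,\quad\text{and no zero if }2|a_1|^2<\tfrac13. \tag{3}
$$

Both conclusions survive small $C^1$ perturbations.

Our initial state has a pair in component 1 and a uniform component 2:

$$
\psi_1=\sqrt{1-p}+\sqrt{p/2}\,(X+Y),\qquad \psi_2=1. \tag{4}
$$

Its zeros are at $X=\bar Y=-e^{\pm i\delta}$, with $\cos^2\delta=(1-p)/2p$. Their distance is $d=4\delta/k_0$, so

$$
\tan^2\frac{\pi d}{\sqrt3L}=\frac{3p-1}{1-p}. \tag{5}
$$

The range $\frac13<p<\frac23$ corresponds to $0<d<L/\sqrt3$. The upper limit is the largest distance between two points of the periodic cell.

We use the standard averaging argument in the Banach algebra $\mathcal A$ with norm $\sum(1+|m|+|n|)^2|z_{mn}|$. The field $\varphi=e^{iDt/\varepsilon}\psi$ obeys $i\dot\varphi=f(t/\varepsilon,\varphi)$, where $f(\theta,\varphi)=e^{iD\theta}F(e^{-iD\theta}\varphi)$ is $2\pi$-periodic in $\theta$. Let $\bar f$ be its mean over $\theta$.

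**Lemma 1.** Near a solution of $i\dot\varphi=\bar f(\varphi)$, and on a fixed time interval, the exact and averaged flows differ by $O(\varepsilon)$ in $\mathcal A$. So do their derivatives with respect to the initial data.

*Proof.* The cubic map $G(\theta,\varphi)=\int_0^\theta(f-\bar f)\,d\theta'$ is bounded uniformly in $\theta$. The variable $\tilde\varphi=\varphi+i\varepsilon G(t/\varepsilon,\varphi)$ satisfies $i\partial_t\tilde\varphi=\bar f(\tilde\varphi)+O(\varepsilon)$. On bounded sets, the remainder and its derivative are both $O(\varepsilon)$. Apply Gronwall's inequality to this equation and to its linearization. ∎

Since $\bar f$ commutes with $e^{iD\theta}$, the range of $\Pi$ is invariant under the averaged flow. There $\bar f=\Pi F$, which gives

$$
i\dot a_k=(2+\gamma-|a_k|^2-\gamma|b_k|^2)a_k+\gamma Sb_k,\qquad S=a_0\bar b_0+2a_1\bar b_1, \tag{6}
$$

for $k=0,1$. The equation for $b_k$ follows by exchanging $a$ and $b$.

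## III. Results

### A. Critical distance and period

Let $K(\mu)$ be the complete elliptic integral with parameter $\mu$. Define

$$
\Omega=2\gamma\sqrt{1-p},\qquad \mu=\frac{3(1-\gamma)(3+5\gamma)p^2}{64\gamma^2(1-p)},\qquad s(t)=\frac p2\,[1-\operatorname{cn}(\Omega t|\mu)], \tag{7}
$$

$$
d_c=\frac{\sqrt3L}{\pi}\arctan\frac{4\sqrt3\,\gamma}{\sqrt{(1-\gamma)(3+5\gamma)}}. \tag{8}
$$

**Theorem 1.** Fix $0<\gamma\le1$ and $0<d/L<1/\sqrt3$. For sufficiently small $\varepsilon$, the solution of (2) and (4) has the following properties.

(i) On any fixed time interval, it is $O(\varepsilon)$-close in $C^1$ to a three-mode field with $2|b_1|^2=s$ and $2|a_1|^2=p-s$. In this field, component 1 has a pair when $s<p-\frac13$, and component 2 has one when $s>\frac13$.

(ii) If $d<d_c$, the pair is annihilated. If $d>d_c$, then at every time $t\in\mathbb R$ the field $\psi_1$ winds by $+1$ and $-1$ around two disjoint discs, so the pair is never lost.

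(iii) If $\mu<1$, the pair in the field of (i) alternates between the components with period

$$
T=\frac{2K(\mu)}{\gamma\sqrt{1-p}}, \tag{9}
$$

and is never in both. If $\mu\ge1$, it never enters component 2.

*Proof.* For a solution of (6), put $s=2|b_1|^2$, $w=s(p-s)$ and $Z=2\bar a_0b_0a_1\bar b_1$. The particle numbers and the momentum give

$$
2|a_1|^2=p-s,\qquad |a_0|^2=1-p+s,\qquad |b_0|^2=1-s .
$$

Hence $|Z|^2=w(1-p+w)$. The interaction energy

$$
U=\langle\tfrac12|\psi_1|^4+\tfrac12|\psi_2|^4+\gamma|\psi_1\psi_2|^2\rangle
$$

of a three-mode field equals $2+\gamma+\gamma|S|^2-\sum(\frac12|a_{mn}|^4+\frac12|b_{mn}|^4+\gamma|a_{mn}b_{mn}|^2)$. Substitution gives

$$
U=U_0+\tfrac12(3+\gamma)w+2\gamma\operatorname{Re}Z, \tag{10}
$$

where $U_0$ is the value for the state (4).

Equation (6) conserves $U$ and gives $\dot s=2\gamma\operatorname{Im}Z$. Eliminating $Z$, we find

$$
\dot s^2=4\gamma^2w(1-p+w)-\tfrac14(3+\gamma)^2w^2=\Omega^2w\,(1-w/w_*),\qquad w_*=\frac{p^2}{4\mu}. \tag{11}
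$$

With $s=\frac p2(1-\cos\vartheta)$, this reads $\dot\vartheta^2=\Omega^2(1-\mu\sin^2\vartheta)$. The function $s$ is analytic, and it is nonconstant because $\dot b_1(0)\neq0$. It therefore obeys the derivative of (11), and is given by (7). Lemma 1 and (3) now prove (i).

For $\mu<1$, $s$ sweeps $[0,p]$ with period $4K(\mu)/\Omega$. For $\mu\ge1$, it stays below $p/2$. Since $p-\frac13<\frac p2<\frac13$, this proves (iii).

By (11), $s$ passes the value $p-\frac13$ exactly when $\frac13(p-\frac13)<w_*$. This inequality is

$$
\frac{3p-1}{1-p}<\frac{48\gamma^2}{(1-\gamma)(3+5\gamma)},
$$

which by (5) is $d<d_c$.

It remains to treat $d>d_c$ for unbounded times. For this we use the exact conservation law

$$
\varepsilon^{-1}\sum D|z_{mn}|^2+U(\psi)=U_0 .
$$

It gives $U(\psi)\le U_0$. As $U\ge0$, it also gives $\|\psi-\Pi\psi\|_{H^1}=O(\sqrt\varepsilon)$ for all $t$. Thus $\Pi\psi$ carries the particle numbers and the momentum up to $O(\varepsilon)$. The embedding $H^1\subset L^4$ gives $U(\Pi\psi)\le U_0+O(\sqrt\varepsilon)$.

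Now let $s=2|b_1|^2$ refer to the exact solution. Equation (10) yields

$$
\tfrac12(3+\gamma)w-2\gamma\sqrt{w(1-p+w)}\le O(\sqrt\varepsilon).
$$

The left side is positive when $w>w_*$. Because $d>d_c$, we can fix $s_1<p-\frac13$ with $s_1(p-s_1)>w_*$. For small $\varepsilon$, the continuous function $s(t)$ can never reach $s_1$.

Consequently, $\Pi\psi_1$ stays in a compact family of fields that each have one pair. Surround its zeros by disjoint annuli of fixed size on which $|\Pi\psi_1|$ is bounded below. By Fubini's theorem, each annulus contains a circle on which $\psi_1-\Pi\psi_1$ is $O(\sqrt\varepsilon)$ in $H^1$, and hence uniformly. On these circles, $\psi_1$ has the windings $\pm1$ of $\Pi\psi_1$. ∎

The critical distance increases with $\gamma$ and behaves as $d_c\simeq4\sqrt3\,\gamma L/\pi$ for small $\gamma$. Setting $\mu=1$ at $p=\frac13$ and $p=\frac23$ gives two thresholds:

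- Recurrence occurs for some distances exactly when $\gamma>3/19$.
- It occurs for every distance exactly when $\gamma\ge3/7$.

The transition at $\mu=1$ is a form of self-trapping, as in a bosonic Josephson junction [13]. Here the self-trapped quantity is momentum, and no atoms change component.

### B. Recurrence that never fades

Averaging controls only finite times. The next result shows that exchange with the infinitely many other modes need not destroy the recurrence.

**Theorem 2.** For every $\gamma\in(0,1]$ outside a countable set, the following holds for a dense set of the ratios $d/L$ with $\mu<1$. For every sufficiently large integer $q$, Eq. (2) with some $\varepsilon=T/(8\pi q)+O(q^{-2})$ has an exact solution such that

$$
\psi_{1,2}(\mathbf r,t+T_q/2)=e^{i\alpha_q}\,\psi_{2,1}(\mathbf r+\mathbf r_0,t)\qquad\text{for all }t\in\mathbb R. \tag{12}
$$

Here $\alpha_q$ and $\mathbf r_0$ are constants, and $T_q=T+O(1/q)$. For $0\le t\le T_q/2$, the solution is within $O(1/q)$ in $C^1$ of the three-mode orbit of Theorem 1. In particular, the pair passes between the components infinitely many times.

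Commensurate periods are a classical way to avoid small divisors [14], and periodic solutions of other wave equations have been obtained by combining averaging with the implicit function theorem [15]. The additional task here is to make the drift $\mathbf r_0$ commensurate while avoiding resonance with every empty mode.

*Proof.* **Step 1: reversibility.** Define

$$
(\mathcal Jz)_{mn}=\bar z_{mn},\qquad (\mathcal Rz)_{mn}=e^{i\alpha+i\beta(m+n)}\sigma_xz_{mn},
$$

where $\sigma_x$ exchanges the components. The map $\mathcal R$ is a symmetry of (2) and of the averaged equation, and $\mathcal J$ reverses time. Suppose that

$$
\psi(0)=\mathcal J\psi(0),\qquad \psi(t_1)=\mathcal{RJ}\psi(t_1). \tag{13}
$$

Uniqueness gives $\psi(-t)=\mathcal J\psi(t)$ and $\psi(2t_1-t)=\mathcal{RJ}\psi(t)$. Hence $\psi(t+2t_1)=\mathcal R\psi(t)$, which is (12).

At $t_1=T/4$, the three-mode orbit has $|a_k|=|b_k|$. It therefore satisfies (13) with $\alpha=\arg(a_0b_0)$ and $\beta=\arg(a_1b_1)-\alpha$, both evaluated at $t_1$. The factors $e^{i\alpha}$ and $e^{i\beta}$ are analytic on the connected domain

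$$
\mathcal O=\{(p,\gamma):0<p<1,\ \gamma>0,\ \mu<1\}.
$$

Fix such an orbit, with its values of $t_1$ and $\beta$. Take $\varepsilon=t_1/(2\pi q)$, so that $\psi(t_1)=\varphi(t_1)$. We seek a zero of the map

$$
\Phi_\varepsilon(\psi(0),\alpha)=\big(a_{mn}(t_1)-e^{i\alpha+i\beta(m+n)}\bar b_{mn}(t_1)\big)_{mn}.
$$

The data $\psi(0)\in\mathcal A$ have real coefficients and $b_1(0)=0$, and their norms are left free.

By Lemma 1, $\Phi_\varepsilon=\Phi_0+O(\varepsilon)$ in $C^1$, where $\Phi_0$ is defined by the averaged flow. If the derivative of $\Phi_0$ at our orbit has a bounded inverse, the contraction principle gives a zero of $\Phi_\varepsilon$ at distance $O(\varepsilon)$. By (12), its two components have the same mean density $N=1+O(\varepsilon)$. The rescaling $\psi\to N^{-1/2}\psi(t/N)$, $\varepsilon\to N\varepsilon$ restores unit density. It remains to prove invertibility.

**Step 2: the three occupied modes.** In the linearized averaged equation, terms linear in the perturbation preserve $D$. Terms containing its conjugate send $D$ to $-D$, and so act only on $D=0$. The occupied and empty modes therefore decouple.

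On the occupied modes, use the two particle numbers $N_1,N_2$, together with $p$ and $\alpha$, as the four unknowns. The two complex equations are equivalent to

$$
N_1=N_2,\qquad |a_1|^2=|b_1|^2,\qquad \arg\frac{a_1b_1}{a_0b_0}=\beta,\qquad \arg(a_0b_0)=\alpha .
$$

When $N_1=N_2=N$, scaling turns the second equation into $\operatorname{cn}(N\Omega t_1|\mu)=0$. This determines $N$ as a simple root. The third equation then says that $\beta(p,\gamma)$ has its prescribed value, and the fourth determines $\alpha$. This block is thus invertible if $\partial_p\beta\ne0$.

**Step 3: the empty modes.** A perturbation $\zeta$ with $D>0$ obeys $i\dot\zeta=V\zeta$, where only couplings between modes of equal $D$ are kept and

$$
V=\begin{pmatrix}2|\psi_1|^2+\gamma|\psi_2|^2&\gamma\psi_1\bar\psi_2\\ \gamma\bar\psi_1\psi_2&2|\psi_2|^2+\gamma|\psi_1|^2\end{pmatrix}.
$$

The matrix $V$ couples a mode only to itself and its six nearest neighbors. No mode with $D>0$ has two neighbors with the same $D$. Indeed, three such points would subtend an angle of $60^\circ$, $120^\circ$ or $180^\circ$. Their circle would then have squared radius $D+\frac13=\frac13$, $1$ or $\infty$, all of which are impossible.

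Let $V_0,V_X,V_{X/Y}$ be the coefficients of $1,X,X/Y$ in $V$. After mirror images are identified, there are only three kinds of block:

$$
H_1=V_0,\qquad H_2=V_0+V_{X/Y},\qquad H_3=\begin{pmatrix}V_0&V_X^\dagger\\V_X&V_0\end{pmatrix}.
$$

They describe, respectively, an isolated mode, a bond $\{(m+1,m),(m,m+1)\}$, and a bond $\{(m,n),(m+1,n)\}$. All three matrices are Hermitian. Let $W_\nu(t)$ be their propagators.

On a block whose first site has index sum $j$, the map $\mathcal R$ acts as $e^{ij\beta}R_\nu$, where

$$
R_1=R_2=e^{i\alpha}\sigma_x,\qquad R_3=e^{i\alpha}\operatorname{diag}(\sigma_x,e^{i\beta}\sigma_x).
$$

Put $M_\nu=R_\nu^{-1}W_\nu(2t_1)$, a unitary matrix. By the reflection argument of Step 1, a vector in the kernel of the derivative of $\Phi_0$ satisfies $\zeta(2t_1)=\mathcal R\zeta(0)$. That is, $M_\nu\zeta(0)=e^{ij\beta}\zeta(0)$.

Each block of the derivative maps between real spaces of equal dimension. If $\beta/2\pi$ is rational, only finitely many different blocks occur. A bounded inverse therefore exists if

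$$
\partial_p\beta\ne0,\qquad \beta/2\pi\in\mathbb Q,\qquad e^{ij\beta}\notin\operatorname{spec}M_\nu\quad\text{for all }j\in\mathbb Z\text{ and all }\nu. \tag{14}
$$

**Step 4: evaluation at $\gamma=1$.** Put $c=\sqrt{1-p}$, $\rho_0=1+c^2$ and $\rho_1=(1-c^2)/2$. At $\gamma=1$, the quantities $S=c$ and $|z_k|^2=\rho_k$ are constant, and

$$
z_k(t)=e^{-i(3-\rho_k)t}e^{-ict\sigma_x}z_k(0),\qquad t_1=\frac{\pi}{4c},\qquad \beta=-t_1(1+3c^2).
$$

In particular, $\partial_p\beta\not\equiv0$.

Here $V=|\psi|^2+\psi\psi^\dagger$ and $V_0=3+c\sigma_x$. Factor $e^{-i(3-\rho_0)t}e^{-ict\sigma_x}$ out of $\zeta$, with $\rho_1$ in place of $\rho_0$ on the second site of $H_3$. This gives $M_\nu=\exp(-2it_1\tilde H_\nu)$, with the constant matrices

$$
\tilde H_1=\rho_0I,\qquad \tilde H_2=\operatorname{diag}(\rho_0+2\rho_1,\ \rho_0+\rho_1),
$$

$$
\tilde H_3=\begin{pmatrix}\rho_0I&C^\dagger\\C&\rho_1I\end{pmatrix},\qquad C=\sqrt{\rho_1}\begin{pmatrix}2c&1\\0&c\end{pmatrix}.
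$$

The eigenvalues $\lambda$ are $1+c^2$, $2$, $(3+c^2)/2$, and the roots of

$$
(\lambda-\rho_0)(\lambda-\rho_1)=\tfrac12\rho_1\Big[1+5c^2\pm\sqrt{(1+c^2)(1+9c^2)}\Big]. \tag{15}
$$

For integers $l\ge1$ and $j$, consider the function

$$
\Delta_{\nu lj}=\det(M_\nu^{\,l}-e^{ij\beta}),
$$

which is analytic on $\mathcal O$. Suppose it vanished for all $p$ at $\gamma=1$. Then some eigenvalue would equal $A(1+3c^2)+Bc$, with fixed $A$ and $B$, for infinitely many $c$. The first three eigenvalues do not have this form. In (15), it would make $(1+c^2)(1+9c^2)$ the square of a rational function, which is false.

So none of the countably many functions $\Delta_{\nu lj}$ and $\partial_p\beta$ vanishes identically on $\mathcal O$. By analyticity, each vanishes identically in $p$ for at most countably many $\gamma$. We exclude all these values of $\gamma$.

**Step 5: choice of $p$.** Fix a remaining $\gamma$ and any interval of $p$ with $\mu<1$. Shrink the interval so that $x=\beta/2\pi$ is a coordinate on it, and the eight eigenvalues of the $M_\nu$ are $e^{2\pi i\theta_i(x)}$ with analytic $\theta_i$. Shrink it again so that each $\theta_i$ either is affine or has $\theta_i''\neq0$.

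For a large integer $Q$, the number of fractions $x=h/Q$ in the interval is proportional to $Q$. Condition (14) can fail at such a point only if $Q\theta_i(h/Q)\in\mathbb Z$ for some $i$. There are two cases.

- Suppose $\theta_i=Ax+B$. Step 4 shows that $A$ and $B$ are not both rational. Then $Ah+BQ$ is an integer for at most one $h$.
- Suppose $\theta_i''\ne0$. The bad values of $h$ give lattice points on a strictly convex arc of length $O(Q)$. Their successive differences are distinct lattice vectors, so there are $O(Q^{2/3})$ of them. This is Jarník's argument [16].

For large $Q$, some fraction therefore satisfies (14). Since the interval was arbitrary, the admissible values of $p$ are dense. ∎

### C. Exact recurrence in a large square box

We return to Eq. (1) in an $L\times L$ periodic square, the geometry of [2]. No weak-interaction limit is taken in this section.

**Theorem 3.** Let $\gamma=1$, $L>2\pi$ and $0<\eta<\frac12$. There is an exact solution with unit mean densities, given by (17) and (18) below, that is periodic in time up to a translation and a phase. In each period, component 1 has exactly one pair during one open interval. Component 2 has exactly one pair during the same interval shifted by half a period. Outside the closures of these intervals, the respective component has no zeros. The intervals are disjoint, and each occupies a fraction of the period that can be made arbitrarily close to $\eta$.

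*Proof.* **Step 1: the solution.** We use Hermite's solutions of the Lamé equation [17]. Elliptic solutions of (1) in one dimension are well known (see, e.g., [18]), but we have not seen the two-dimensional product below.

Let

$$
u(x)=u_0+\mu_x\kappa_x^2\operatorname{sn}^2(\kappa_xx|\mu_x),\qquad \kappa_x=2K(\mu_x)/L .
$$

This function has period $L$ and satisfies $u'^2=4P(u)$. The monic cubic $P$ has roots $e_1=u_0$, $e_2=u_0+\mu_x\kappa_x^2$ and $e_3=u_0+\kappa_x^2$, whose sum we call $\Sigma_x$. For $\lambda<e_1$ or $e_2<\lambda<e_3$, put

$$
f_\lambda=\sqrt{|u-\lambda|}\,\exp\Big(\pm i\int_0^x\frac{\sqrt{-P(\lambda)}}{|u-\lambda|}\,dx'\Big).
$$

Differentiation gives

$$
\frac{f_\lambda''}{f_\lambda}=\frac{P'(u)}{u-\lambda}-\frac{P(u)-P(\lambda)}{(u-\lambda)^2}=2u-\Sigma_x+\lambda. \tag{16}
$$

At $\lambda=e_2$ and $\lambda=e_3$, the same equation holds for $\sqrt{\mu_x}\kappa_x\operatorname{cn}$ and $\kappa_x\operatorname{dn}$, respectively. These also satisfy $|f_\lambda|^2=|u-\lambda|$.

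Define $v(y)$, $\Sigma_y$ and $h_\lambda(y)$ in the same way, with parameters $v_0$ and $\mu_y$. Suppose that

$$
0<\Lambda<u_0,\qquad v_0>0,\qquad \mu_y\kappa_y^2\le\Lambda-v_0\le\kappa_y^2 .
$$

With $\omega=\frac12(\Sigma_x+\Sigma_y)-\Lambda$, set

$$
\Psi_+=\frac{f_0(x)h_0(y)}{\sqrt\Lambda}e^{-i\omega t},\qquad \Psi_-=\frac{f_\Lambda(x)h_\Lambda(y)}{\sqrt\Lambda}e^{-i(\omega-\Lambda)t}. \tag{17}
$$

The product $uv$ cancels from the total density:

$$
|\Psi_+|^2+|\Psi_-|^2=\frac{uv+(u-\Lambda)(\Lambda-v)}{\Lambda}=u+v-\Lambda .
$$

The potential is therefore separable, and (16) shows that $(\Psi_+,\Psi_-)$ solves (1) with $\gamma=1$. Following [5, 6], we rotate it to the solution

$$
\psi_{1,2}=(\Psi_+\pm\Psi_-)/\sqrt2 . \tag{18}
$$

The components are exchanged, up to a phase, after a time $\pi/\Lambda$. In particular, their mean densities are equal.

**Step 2: periodicity and normalization.** We need $f_0$ and $f_\Lambda$ to have the same Bloch multiplier, and likewise $h_0$ and $h_\Lambda$. A Galilean boost then makes (18) periodic in the square, with no winding of $\Psi_+$ around the box. We also need $\langle u+v-\Lambda\rangle=2$.

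Put $k=2\pi/L<1$, and take the plus sign in $f_0$ and $f_\Lambda$. At $\mu_x=0$, the phase of $f_\lambda$ grows by $L\sqrt{u_0-\lambda+k^2/4}$ across the box. The increments for $\lambda=0$ and $\lambda=\Lambda$ differ by $2\pi$ when

$$
\Lambda=k\big(\sqrt{4u_0+k^2}-k\big). \tag{19}
$$

For $u_0>2k^2$, this root is simple and satisfies $2k^2<\Lambda<u_0$.

Choose an interval $[u_a,u_b]$ with $2k^2<u_a<2$ and $u_b-\Lambda(u_b)>2$. For small $\mu_x>0$, the implicit function theorem continues (19) to a root $\Lambda(u_0)$ on this interval, and the strict inequalities persist.

Let $x_1=(1-\eta)L/2$, and choose

$$
v_0=\Lambda\,\frac{u(x_1)-\Lambda}{2u(x_1)-\Lambda}\in(0,\Lambda/2). \tag{20}
$$

Then $\Lambda-v_0>k^2$. As $\mu_y$ goes from 0 to 1, $\kappa_y^2$ increases from $k^2/4$ to infinity. The allowed values of $\mu_y$ therefore form an interval $[\mu_a,\mu_b]\subset(0,1)$, which depends continuously on $u_0$. At its two ends, $h_\Lambda$ is proportional to $\operatorname{dn}$ and to $\operatorname{cn}$.

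Let $\mathcal D(\lambda)$ be half the trace of the monodromy matrix of (16) in the $y$ direction. It equals the cosine of the Bloch phase, and is continuous in all parameters. Since $\mathcal D(\Lambda)=1$ at $\mu_a$ and $\mathcal D(\Lambda)=-1$ at $\mu_b$, the difference $\mathcal D(\Lambda)-\mathcal D(0)$ is nonnegative at $\mu_a$ and nonpositive at $\mu_b$.

Also, $0<v\le\Lambda$. Hence $\langle u+v-\Lambda\rangle-2$ is negative at $u_a$ and positive at $u_b$ when $\mu_x$ is small.

The Poincaré–Miranda theorem [19] states that two continuous functions on a rectangle have a common zero if each changes sign between its own pair of opposite sides. Applied to $(u_0,\mu_y)$, it gives the right density together with $\mathcal D(\Lambda)=\mathcal D(0)$. Choosing the sign in $h_\Lambda$ then matches the multipliers.

**Step 3: the vortices.** The field $\Psi_+$ has no zeros. The zeros of $\psi_1$ and $\psi_2$ are therefore the points where $\Gamma=\Psi_-/\Psi_+$ equals $-1$ and $+1$. We have

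$$
\ln|\Gamma|^2=A(x)+B(y),\qquad \arg\Gamma=\Lambda t-\chi(x)-\phi(y),
$$

where $A=\ln(1-\Lambda/u)$, $B=\ln(\Lambda/v-1)$ and $\chi(0)=\phi(0)=0$. Equation (20) says that $A(x_1)+B(0)=0$.

The following estimates hold in $C^2$, uniformly over the parameter rectangle:

$$
\chi=kx+O(\mu_x),\qquad A=A(0)+\mu_xa\sin^2\frac{kx}2+O(\mu_x^2),\qquad a=\frac{\Lambda k^2}{4u_0(u_0-\Lambda)} .
$$

The function $B$ has its only maximum at $y=0$, and $B''(0)$ is negative and bounded away from zero. For small $\mu_x$, all zeros thus lie inside a fixed strip $|y|<y_0$ on which $B''$ is uniformly negative.

In this strip, $\arg\Gamma=0$ defines a single curve $x=x_t(y)$ modulo $L$, with $kx_t(0)=\Lambda t+O(\mu_x)$. Along the curve, $A(x_t(y))+B(y)$ is strictly concave in $y$ and negative at $\pm y_0$. Its maximum is attained at $y=O(\mu_x)$ and equals

$$
\mu_xa\Big[\sin^2\frac{\Lambda t}2-\sin^2\frac{kx_1}2\Big]+O(\mu_x^2),
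$$

with the same error in its time derivative.

If this maximum is negative, $\psi_2$ has no zeros. If it is positive, $\psi_2$ has exactly two. They are simple and have opposite windings, because the concave function crosses zero with opposite slopes.

The maximum is positive on one interval per period $2\pi/\Lambda$. This interval occupies a fraction $\eta+O(\mu_x)<\frac12$ of the period. The corresponding interval for $\psi_1$ is shifted by $\pi/\Lambda$, so the two are disjoint. ∎

**Corollary.** Fix $L>2\pi$ and the initial state of Theorem 3. There is a constant $c_L>0$ such that, for $\gamma<1$ sufficiently close to 1, the pair passes between the components at least $c_L\ln[1/(1-\gamma)]$ times.

*Proof.* The solution (18) is bounded in $H^3$ for all time. By Gronwall's inequality, the solution with $\gamma<1$ stays within $C(1-\gamma)e^{Ct}$ of it in $H^3\subset C^1$, as long as this bound is small. At the times $l\pi/\Lambda$, $l=0,1,2,\dots$, the solution (18) has one pair in one component and no zero in the other, with the roles alternating. These configurations agree up to symmetries, so they all tolerate the same $C^1$ error. ∎

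For large $L$, the normalization gives $u_0=2+O(1/L)$, so by (19) the period is asymptotic to $L/(2\sqrt2)$. This is half the time that sound, of speed $\sqrt2$, takes to cross the box.

## IV. Conclusions

The recurrence observed in [2] is a property of exact solutions of the GP equations, and it need not fade. In a small hexagonal cell, Eqs. (8) and (9) answer the two questions left open there: they give the critical distance as a function of the coupling, and the period as a function of the coupling and the distance. Recurrence already occurs for $g_{12}/g>3/19$. Theorem 2 goes beyond the finite times covered by averaging and by the beating theorem of [8]. Theorem 3 and its corollary show that a small box is not necessary.

These results have limits.

- Theorems 1 and 2 concern cells small compared with the coherence length, where the vortex cores are as large as the cell. A square cell has a fourth mode in its lowest shell, so (8) and (9) do not apply to it.
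- The solutions of Theorem 3 carry a closely spaced pair on a stripe-like density depression. They oscillate much faster than the simulated ones and belong to a different family.
- We do not prove that the periodic solutions are stable, and we make no quantitative prediction for the particular run $L=16$, $\gamma=0.9$ of [2].

Whether perpetual recurrence exists in a large box with $g_{12}<g$ remains open.
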